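# A Short Proof of the PTAS for Norm-Budgeted Packing on Related Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A norm-budgeted packing problem asks for maximum reward subject to a hard bound on a monotone, symmetric norm of the size vector. Alemán Espinosa, Ibrahimpur and Swamy introduced these problems and obtained a PTAS for the maximum generalized assignment problem (MaxGAP) on related machines. We give a short, self-contained proof of this theorem.

The main observation is that the machines of any solution can be organized into a constant number of *chains*, along which job sizes are monotone. Each job then needs only one of constantly many labels, and a schedule is recovered from the labels by sorting and greedy filling. No linear program is used.

An independent final section analyzes a greedy algorithm that recovers or improves most of their constant-factor guarantees. For unrelated machines, it lowers the factor from $4.582+\varepsilon$ to $3+\varepsilon$.

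## 1 Introduction

Packing problems ask for the most valuable set of items that limited resources can accommodate. The limit is usually a bound on a sum, as in knapsack, or on a maximum, as in multiple knapsack. Alemán Espinosa, Ibrahimpur and Swamy [1] proposed bounding an arbitrary norm $f$ that is *monotone* ($f(x)\le f(y)$ for $0\le x\le y$) and *symmetric* (unchanged by permuting coordinates). They showed that raising such a budget by a factor $1+\varepsilon$ can raise the optimum by an unbounded factor. Sizes therefore cannot be rounded in the usual way.

### 1.1 Our contributions

In **NormBudgMaxGAP on related machines**, there are $n$ jobs with sizes $p_j\ge0$ and rewards $r_j\ge0$, and $m$ machines with speeds $s_1\ge\dots\ge s_m>0$. A solution assigns some of the jobs to machines. The *work* of a machine is the total size of its jobs, and its *load* is its work divided by its speed. A solution is feasible if $f(\text{load vector})\le B$, and we seek a feasible solution of maximum reward. The norm is accessible only through an oracle that tests this inequality.

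We take the following as the main theorem of [1]. It is their principal approximation scheme, and it includes identical machines and the multiple knapsack problem.

**Theorem 1.1** ([1, Section 9]). *For every $\varepsilon\in(0,\frac12]$, a deterministic algorithm for NormBudgMaxGAP on related machines finds a feasible solution of reward at least $(1-\varepsilon)\mathit{OPT}$ in polynomial time.*

We prove it from first principles in Sections 2–4. The running time is $n^{(1/\varepsilon)^{O(1/\varepsilon)}}$ times a polynomial in the input length.

Section 5 is not needed for Theorem 1.1. It treats the other problems in Table 1. We do not reprove the bounds of [1] for separable assignment and separable facility location, or their refinements for special norms.

| Norm-budgeted problem | In [1] | Here |
|---|---|---|
| MaxGAP, related machines | PTAS | PTAS (Section 4) |
| Knapsack | PTAS | PTAS (Section 3) |
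| Independent set in a $k$-set system | $(k+1)(1+\varepsilon)$ | same (Section 5) |
| Matching and $b$-matching | $3+\varepsilon$ | same (Section 5) |
| MaxGAP, unrelated machines; $k$-facility location | $4.582+\varepsilon$ | $3+\varepsilon$ (Section 5) |
| Submodular knapsack | $2.582+\varepsilon$ | $2+\varepsilon$ (Section 5) |
| Submodular MaxGAP, related machines | $12.91+\varepsilon$ | $2.582+\varepsilon$ (Section 5) |

*Table 1: Approximation guarantees.*

#### Technical challenges and overview

As in [1], we seek a solution whose sorted work vector is coordinate-wise at most that of an unknown optimum. The algorithm of [1] achieves this in sixteen steps. It enumerates the job set, the capacities, the contents of the fastest machines, the large jobs of each capacity class, and the configurations in each class. Between these guesses it sparsifies the jobs three times and separates out "giant" jobs. It then solves an LP and applies Shmoys–Tardos rounding [13].

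Our proof rests on two facts.

1. If the jobs of a solution are colored with constantly many colors, then the color classes can be guessed, up to replacing jobs by smaller ones (Lemma 3.1).
2. Describe a machine by a vector listing the sizes of its large jobs and the space it leaves for small jobs. After one round of linear grouping, used only in the analysis, these vectors form constantly many chains in the coordinate-wise order (Lemma 4.2).

Color each large job by its chain and its coordinate. The $i$-th machine of a chain can then simply take the $i$-th largest job of each of that chain's colors. This rule remains valid when jobs are replaced by smaller ones, so it combines directly with the first fact. Small jobs are added greedily. The result uses slightly too many machines, and we discard a few of low reward.

#### Related work

The closest work is [1]. From it we take the use of work vectors, the exchange argument of Lemma 2.1, the separate treatment of a few fastest machines, and the device of opening extra machines and later dropping cheap ones.

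For the $\ell_\infty$ norm, the problem is multiple knapsack. Approximation schemes for it are due to Kellerer [12] for equal capacities, and to Chekuri and Khanna [5] and Jansen [11] in general. Fairstein et al. [6] use a related shifting of bins. Lemma 3.1 is a colored version of the reward guessing in [5]. Linear grouping is due to Fernandez de la Vega and Lueker [7]. Guessing a monotone sequence at geometrically spaced positions is standard in minimum-norm optimization [4, 10]. Lists of solutions that serve many norms at once are studied in [9].

To our knowledge, the chain decomposition and the reconstruction by sorting are new.

Section 5 combines threshold greedy [2] and the classical greedy analysis [8] with an idea from [1, Section 7]: guess the reward increments of the algorithm's own run. Its submodular formulation of assignment problems appears in [3].

## 2 Preliminaries and notation

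Write $[k]=\{1,\dots,k\}$. For a job set $S$, let $p(S)$ and $r(S)$ be its total size and reward. We assume $n\ge2$ and $p_j>0$, since jobs of size zero can be added to any solution.

A *packing* is a family of disjoint nonempty job sets, called *bundles*. The size of a bundle $S$ is $p(S)$. The reward of a packing is the total reward of its jobs.

For a finite set $A$ of objects with sizes, such as jobs or bundles, let $N_A(t)$ count the members of size greater than $t$. We write
$$A\preceq O\quad\text{if}\quad N_A(t)\le N_O(t)\ \text{ for all }t.$$
Equivalently, $|A|\le|O|$ and the $i$-th largest member of $A$ is no larger than the $i$-th largest member of $O$, for every $i\le |A|$. Equivalently again, some injection $A\to O$ sends each member to one at least as large.

**Lemma 2.1.** *Let $\mathcal O$ be the packing of a feasible solution, and let $\mathcal X\preceq\mathcal O$ be a packing. Assigning the $i$-th largest bundle of $\mathcal X$ to machine $i$, for all $i$, is feasible.*

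*Proof.* By monotonicity it suffices to treat $\mathcal X=\mathcal O$. Suppose that machines of speeds $s\ge s'$ carry works $w'<w$, respectively. Their loads are $x=w'/s$ and $y=w/s'$. Exchanging their jobs gives loads $w/s$ and $w'/s'$, whose sum is at most $x+y$.

Write $w/s=(1-\lambda)x+\lambda y$ with $\lambda\in[0,1]$. Then $w'/s'\le\lambda x+(1-\lambda)y$. So the new load vector is at most a convex combination of two permutations of the old one, and its norm is no larger. Finitely many exchanges sort the works. ∎

To *$\ell$-thin* a packing, list its bundles by non-increasing size, cut the list into consecutive groups of $\ell$, and delete a bundle of least reward from each full group. This loses at most a $1/\ell$ fraction of the reward.

**Lemma 2.2.** *If $N_{\mathcal X}(t)\le(1+1/\ell)N_{\mathcal O}(t)$ for all $t\ge0$, then $\ell$-thinning $\mathcal X$ gives a packing $\mathcal X'\preceq\mathcal O$.*

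*Proof.* Let $N=N_{\mathcal X}(t)$ and $M=N_{\mathcal O}(t)$, and suppose $N>M$. The integer $N-M$ is at most $M/\ell\le N/\ell$. Thinning deletes at least $\lfloor N/\ell\rfloor\ge N-M$ of the first $N$ bundles. ∎

## 3 Norm-budgeted knapsack with colors

**Lemma 3.1 (Guessing a coloring).** *Let $C\ge1$ be an integer and $\delta\in(0,\frac16]$. One can list $(n/\delta)^{O(C^2/\delta^2)}$ tuples $(A_1,\dots,A_C)$ of disjoint job sets, in polynomial time per tuple, with the following property. For any disjoint job sets $O_1,\dots,O_C$ with union $O$, some listed tuple satisfies*
$$A_c\preceq O_c\ \text{ for all }c,\qquad \sum_c r(A_c)\ge(1-6\delta)\,r(O).$$

For $C=1$ this is already a PTAS for norm-budgeted knapsack, where $f$ is applied to the vector of sizes of the chosen items.

**The algorithm.** List the tuple of empty sets, which handles $r(O)=0$. Then try every positive $R=2^zr_j$, where $j$ is a job and $0\le z\le\log_2n$ is an integer. One choice satisfies $R\le r(O)<2R$.

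Let $\tau_q=(1+\delta)^q\,\delta R/n$, and let $Q=O(\delta^{-1}\log(n/\delta))$ be least with $\tau_Q\ge2R$. For $0\le q<Q$, *bucket* $q$ consists of the jobs with $\tau_q\le r_j<\tau_{q+1}$, in a fixed order of non-decreasing size. Put
$$\Delta=\frac{\delta R}{CQ},\qquad h_q=\lceil\Delta/\tau_q\rceil,$$
and cut bucket $q$ into consecutive *blocks* of $h_q$ jobs.

In all possible ways, select an initial sequence of full blocks from each bucket, at most $2R/\Delta$ blocks in total, and give each selected block a color in $[C]$. Let $A_c$ be the union of the blocks of color $c$.

**Analysis.** A choice is described by a word of length at most $2CQ/\delta+Q$ over the $C$ colors and a separator. This gives the stated list size.

Fix the correct $R$ and a bucket $q$, and let $h=h_q$. For a color $c$, let $o_1,o_2,\dots$ be the jobs of $O_c$ in this bucket, in order. For $a\ge1$, call $\{o_{ah},\dots,o_{ah+h-1}\}$ a *batch* of color $c$ if all these jobs exist. The batches miss at most $2(h-1)$ jobs of each color.

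Sort the batches of all colors by their first jobs. Suppose the first $t$ batches include $a_c$ of color $c$. Then at least $\sum_ca_ch=th$ jobs of the bucket lie at or before the first job of batch $t$. Hence block $t$ is full, and none of its jobs is larger than any job of batch $t$. Give block $t$ the color of batch $t$.

Doing this in every bucket yields $A_c\preceq O_c$ for all $c$. Each batch has reward at least $\Delta$, so at most $2R/\Delta$ blocks are selected, and the tuple is listed.

The jobs of $O$ outside the buckets have total reward at most $\delta R$. For each bucket and color, the batches miss reward at most $2(h_q-1)\tau_{q+1}\le4\Delta$, which sums to at most $4\delta R$. Each block has at least $1/(1+\delta)$ times the reward of its batch. Therefore
$$\sum_c r(A_c)\ge\frac{1-5\delta}{1+\delta}\,r(O)\ge(1-6\delta)\,r(O).\qquad∎$$

## 4 PTAS for NormBudgMaxGAP on related machines

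We prove a statement that involves neither the norm nor the speeds.

**Theorem 4.1.** *Given the jobs and $\varepsilon\in(0,\frac12]$, one can list $n^{(1/\varepsilon)^{O(1/\varepsilon)}}$ packings, in polynomial time each, with the following property. For every packing $\mathcal O$, some listed $\mathcal X'$ satisfies $\mathcal X'\preceq\mathcal O$ and $r(\mathcal X')\ge(1-\varepsilon)\,r(\mathcal O)$.*

Theorem 1.1 follows at once. Schedule each listed packing with at most $m$ bundles as in Lemma 2.1, test it with the oracle, and return the best feasible one.

**A structural result.** Let $K$ be the least multiple of $6$ with $K\ge12/\varepsilon$, and let $D=4K^3(2K^2)^{2K}+2$.

A *template* is a nonnegative vector $v=(v_0,v_1,\dots,v_{2K})$, and its size is $|v|=\sum_cv_c$. Each coordinate $c\ge1$ is a *slot*, which can hold one job of size at most $v_c$. The coordinate $v_0$ is the *room*, which is space reserved for small jobs. A *chain* is a coordinate-wise non-increasing sequence of templates.

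**Lemma 4.2 (Chain decomposition).** *For every packing $\mathcal P$, there are a subset $S$ of its jobs and $D$ chains of $3n$ templates each, such that:*

- **(a)** *The jobs of $\mathcal P$ outside $S$ can be placed in distinct slots.*
- **(b)** *For every $x>0$, summing over all templates,*
$$\sum_v\max\{v_0-x,0\}\ \ge\ p(\{j\in S:p_j\ge x\}).$$
- **(c)** *For every $t\ge0$, at most $N+4\lceil N/K\rceil$ templates have size greater than $t$, where $N=N_{\mathcal P}(t)$.*
- **(d)** *Every nonzero room equals $b\,2^a/K$, where $b\in[2K]$, $a\in\mathbb Z$, and some bundle of $\mathcal P$ has size in $[2^a,2^{a+1})$.*

The proof is at the end of this section.

### 4.1 Algorithm details

Let $\mathsf{POS}=\{\lceil(1+1/K)^z\rceil:z=0,1,\dots\}\cap[3n]$. For $i\in[3n]$, let $i^-$ be the largest member of $\mathsf{POS}$ that is at most $i$. Then $i^-\le i\le(1+1/K)\,i^-$. For a job $j$, let
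$$G_j=\{0\}\cup\bigl\{b\,2^a/K:\ b\in[2K],\ a\in\mathbb Z,\ p_j/(2n)\le2^a\le np_j\bigr\}.$$
Both $\mathsf{POS}$ and $G_j$ have $O(K\log n)$ members.

We output one packing for each combination of guesses in steps 1 and 2.

1. **Guess the colors.** Take a tuple from Lemma 3.1 with $\delta=1/K$ and $C=K+2KD+2$. Name its sets $A_0,\dots,A_K$, then $A_{\pi,c}$ for $\pi\in[D]$ and $c\in[2K]$, and finally $A_{\rm sml}$.
2. **Guess the rooms.** Choose a job $j^*$ and, for each $\pi\in[D]$, a non-increasing map $\kappa_\pi:\mathsf{POS}\to G_{j^*}$.
3. **Sort.** For $\pi\in[D]$ and $i\in[3n]$, let $X_{\pi,i}$ consist of the $i$-th largest job of each of $A_{\pi,1},\dots,A_{\pi,2K}$, where this job exists. Also give $X_{\pi,i}$ an empty room of capacity $\kappa_\pi(i^-)$.
4. **Fill.** Take the jobs of $A_{\rm sml}$ by non-increasing size. Put each into any room where it still fits, adding it to the corresponding $X_{\pi,i}$. Discard it if there is no such room.
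5. **Thin.** Let $\mathcal X$ consist of the nonempty sets among $A_0,\dots,A_K$ and the $X_{\pi,i}$. Output its $(K/6)$-thinning $\mathcal X'$.

### 4.2 Analysis

Step 1 has $n^{K^{O(K)}}$ choices. Each monotone map in step 2 has at most $2^{|\mathsf{POS}|+|G_{j^*}|}=n^{O(K)}$ choices, and there are $D=K^{O(K)}$ maps. So the list has the claimed size.

Fix a packing $\mathcal O$ with bundles $O_1,O_2,\dots$ in non-increasing order of size, and extend this sequence by empty sets. Let $W=p(O_{K+1})$. Among the bundles after $O_K$, merge those of size at most $W/n$ into one set $O_0$, so that $p(O_0)\le W$. The others form a packing $\mathcal P$ with bundle sizes in $(W/n,W]$.

Apply Lemma 4.2 to $\mathcal P$, and write chain $\pi$ as $v^{\pi,1}\ge v^{\pi,2}\ge\cdots$. Let $O_{\pi,c}$ be the set of jobs that part (a) places in slot $c$ of the templates of chain $\pi$. The sets $O_0,\dots,O_K$, the sets $O_{\pi,c}$, and $S$ partition the jobs of $\mathcal O$. We consider the following guesses.

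- In step 1, take the tuple that Lemma 3.1 provides for this partition. Thus $A_i\preceq O_i$, $A_{\pi,c}\preceq O_{\pi,c}$ and $A_{\rm sml}\preceq S$.
- In step 2, let $j^*$ be a largest job of $O_{K+1}$, or any job if $W=0$. If $W>0$, then $W/n\le p_{j^*}\le W$. By (d), all rooms lie in $G_{j^*}$. Set $\kappa_\pi(i)=v^{\pi,i}_0$ for $i\in\mathsf{POS}$.

**Claim 4.3.** *Step 4 discards no job.*

*Proof.* Suppose a job of size $x$ fits nowhere. The room of $X_{\pi,i}$ has capacity at least $v_0^{\pi,i}$, so it already holds total size at least $\max\{v_0^{\pi,i}-x,0\}$. All jobs in the rooms so far have size at least $x$. Counting the rejected job as well, (b) gives
$$p(\{j\in A_{\rm sml}:p_j\ge x\})>p(\{j\in S:p_j\ge x\}).$$
This contradicts $A_{\rm sml}\preceq S$. ∎

**Claim 4.4.** *For all $t\ge0$, we have $N_{\mathcal X}(t)\le(1+6/K)\,N_{\mathcal O}(t)$.*

*Proof.* Among the $i$ largest jobs of $O_{\pi,c}$, one sits at position $i$ or later in chain $\pi$. Hence the $i$-th largest job of $O_{\pi,c}$, and so that of $A_{\pi,c}$, has size at most $v_c^{\pi,i}$. It follows that
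$$p(X_{\pi,i})\le v_0^{\pi,i^-}+\sum_{c\ge1}v_c^{\pi,i}\le|v^{\pi,i^-}|.$$
The templates of size greater than $t$ form a prefix of chain $\pi$, say of length $L_\pi$. So $p(X_{\pi,i})>t$ forces $i^-\le L_\pi$, and hence $i\le(1+1/K)L_\pi$. Let $N=N_{\mathcal P}(t)$. By (c), at most $(1+1/K)(N+4\lceil N/K\rceil)$ of the sets $X_{\pi,i}$ have size greater than $t$.

If $t\ge W$, then $N=0$ and $p(A_0)\le t$. Only $A_1,\dots,A_K$ can exceed $t$, and $p(A_i)\le p(O_i)$. Thus $N_{\mathcal X}(t)\le N_{\mathcal O}(t)$.

If $t<W$, then $N_{\mathcal O}(t)\ge K+N$, while
$$N_{\mathcal X}(t)\le K+1+\Bigl(1+\frac1K\Bigr)\Bigl(N+\frac{4N}K+4\Bigr)\le\Bigl(1+\frac6K\Bigr)(K+N).\qquad∎$$

*Proof of Theorem 4.1.* Claim 4.4 and Lemma 2.2 give $\mathcal X'\preceq\mathcal O$. By Claim 4.3, $\mathcal X$ contains every job of the guessed tuple. Lemma 3.1 and thinning each lose at most a $6/K$ fraction of the reward, so $r(\mathcal X')\ge(1-12/K)\,r(\mathcal O)\ge(1-\varepsilon)\,r(\mathcal O)$. ∎

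### Proof of Lemma 4.2

A bundle of size in $[2^a,2^{a+1})$ has *level* $a$ and *unit* $2^a/K$. A job is *small* if its size is at most the unit of its bundle, and *large* otherwise. Let $S$ be the set of small jobs.

Each bundle has fewer than $2K$ large jobs. If it has any, call a largest one its *leader* and the others its *followers*. A follower fills at most half of its bundle, so a follower at level $a$ has size less than $2^a$.

**Grouping the followers.** Suppose level $a$ has $m_a\ge1$ bundles, and let $h_a=\lfloor m_a/K\rfloor$. List the followers at this level by non-increasing size. Cut the list into consecutive groups of $h_a+1$, the last possibly shorter. Since $h_a+1>m_a/K$, there are at most $2K^2$ groups.

The *rounded size* of a follower is the smallest size in its group. Follower $i+h_a$ in the list is no larger than the rounded size of follower $i$.

**The templates.** We create three kinds. Unspecified coordinates are zero.

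- Each bundle gets a *main template*. Its room is the total size of the bundle's small jobs, rounded down to a multiple of the unit. Slot 1 has the exact size of the leader, and the next slots have the rounded sizes of the followers.
- At level $a$, each follower in the first $h_a$ positions gets a *single template*, whose slot 1 has that follower's size.
- List all bundles by non-increasing size and cut this list into consecutive *runs* of $K$, the last possibly shorter. A run whose first bundle has level $a$ gets three *spare templates*, each with room $2^a$.

Part (d) holds by construction.

**Part (a).** Leaders use their own slots. At level $a$, the first $h_a$ followers use their single templates, and follower $i+h_a$ uses the slot made for follower $i$.

**Part (b).** Small jobs of size at least $x$ occur only in bundles with unit $u\ge x$. If such a bundle has main template $v$, its small jobs have total size at most $v_0+u\le\max\{v_0-x,0\}+2u$.

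Consider a run that contains such a bundle and starts at level $a$. Its excess terms $2u$ sum to at most $2\cdot2^a$. Since $x\le2^a/K\le2^a/3$, its three spare templates contribute $3(2^a-x)\ge2\cdot2^a$. Summing over runs proves (b).

**Part (c).** We count the templates of each kind that have size greater than $t$.

- A main template is no larger than its bundle, so there are at most $N$ of these.
- A single template at level $a$ has size less than $2^a$. If it exceeds $t$, so do all $m_a$ bundles of that level. As $h_a\le m_a/K$, there are at most $N/K$ of these.
- A spare template is no larger than the first bundle of its run, so there are at most $3\lceil N/K\rceil$ of these.

**The chains.** The single templates form one chain when sorted, and so do the spare templates. The *pattern* of a main template records:

- its level modulo $K$;
- its room, measured in units;
- its number of nonzero slots;
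- the group numbers of its followers, in slot order.

There are at most $K\cdot2K\cdot2K\cdot(2K^2)^{2K}=D-2$ patterns. Two templates with the same pattern are nonzero in the same coordinates. We show that they are comparable.

If their levels are equal, they can differ only in slot 1. Otherwise their levels $a<a'$ satisfy $a'\ge a+K$. Every nonzero coordinate at level $a'$ is then at least $2^{a'}/K\ge2^{a+1}$, which exceeds every coordinate at level $a$.

So each pattern gives one chain. No chain has more than $3n$ templates, and we pad with zero templates. ∎

This completes the proof of Theorem 1.1.

## 5 Approximation results for other norm-budgeted problems

Let $E$ be a finite set with sizes $w_e\ge0$, and let $\mathcal S\subseteq2^E$ be a nonempty downward-closed family of *independent* sets. Let $F$ be monotone and submodular with $F(\emptyset)=0$, and write $F(e\mid Z)=F(Z+e)-F(Z)$. Assume that, for some $k\ge0$,

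$$\text{for all }Y,O\in\mathcal S,\text{ at most }k|Y|\text{ elements }e\in O\text{ have }Y+e\notin\mathcal S.\tag{$*$}$$

For $\mathcal S=2^E$ this holds with $k=0$. It also holds for a *$k$-set system*, in which the maximal independent subsets of any set have cardinalities within a factor $k$ of each other. Indeed, the elements counted in $(*)$ form an independent set, and $Y$ is a maximal independent subset of its union with them.

A *$\rho$-oracle*, for $\rho\ge1$, is a deterministic procedure with input $Z\in\mathcal S$ and $\tau>0$. It either fails or returns an element $e$ with $Z+e\in\mathcal S$ and $F(e\mid Z)\ge\tau$. Whenever some $e^*$ has $Z+e^*\in\mathcal S$ and $F(e^*\mid Z)\ge\rho\tau$, it must return an element with $w_e\le w_{e^*}$.

Put $\alpha=k+1$ if $F$ is additive and $\rho=1$, which we call the additive case. Put $\alpha=1+(k+1)\rho$ otherwise.

**Theorem 5.1.** *Let $R>0$, and let $n$ and $1/\delta\ge4$ be positive integers. With $(\alpha n/\delta)^{O(1/\delta^2)}$ oracle calls, one can list independent sets with the following property. For every $O\in\mathcal S$ with $|O|\le n$ and $R\le F(O)/\alpha<2R$, some listed $Z$ satisfies $Z\preceq O$ and $F(Z)\ge(1-3\delta)F(O)/\alpha$.*

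**The algorithm.** Let $\tau_q=2\alpha R/(1+\delta)^q$, let $Q$ be least with $\tau_Q\le\delta R/n$, and let $\Delta=\delta R/Q$. Try all $2^{O(Q/\delta)}$ sequences $g_1,\dots,g_Q$ of nonnegative multiples of $\Delta$ with sum at most $2R$.

For each sequence, start from $Z=\emptyset$. In round $q=1,\dots,Q$, while $F(Z)$ has grown by less than $g_q$ during the round, add the oracle's answer for $(Z,\tau_q)$. Abandon the sequence if the oracle fails or $|Z|>n$. Otherwise list the final set.

**Analysis.** We define a good sequence inductively. Let $Z_{q-1}\preceq O$ be the set at the start of round $q$. Keep adding the oracle's answers at threshold $\tau_q$ for as long as it succeeds and the resulting set is $\preceq O$. Call the last such set $Y_q$.

Let $g_q$ be $F(Y_q)-F(Z_{q-1})$ rounded down to a multiple of $\Delta$. Since the oracle is deterministic, round $q$ then ends with a set $Z_q\subseteq Y_q$, and
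$$\tau_q\,|Y_q\setminus Z_q|\le F(Y_q)-F(Z_q)<\Delta.\tag{1}$$

If $\sum_qg_q>2R$, truncate the sequence so that its sum is exactly $2R$, which is a multiple of $\Delta$. The resulting run is a prefix of the one above and earns at least $2R>F(O)/\alpha$, so we are done. Otherwise $Z=Z_Q\preceq O$ is listed, and we bound its reward.

**Claim 5.2.** *At most $(k+1)|Y_q|$ elements $e\in O$ have $e\in Y_q$ or $F(e\mid Y_q)\ge\rho\tau_q$.*

*Proof.* Cancelling common elements gives $Y_q\setminus O\preceq O\setminus Y_q$. So some injection $\phi:Y_q\to O$ witnessing $Y_q\preceq O$ fixes $Y_q\cap O$. Set aside $\phi(Y_q)$ and the at most $k|Y_q|$ elements counted in $(*)$.

Any remaining $e^*\in O$ lies outside $Y_q$. If $F(e^*\mid Y_q)\ge\rho\tau_q$, the oracle returns some $e$ with $w_e\le w_{e^*}$. Setting $\phi(e)=e^*$ shows that $Y_q+e\preceq O$, contrary to the choice of $Y_q$. ∎

Let $Y=\bigcup_qY_q$. For $e\in O$, put $y_e=F(\{e\})$ in the additive case and $y_e=F(e\mid Y)/\rho$ otherwise. Then $y_e<\tau_0$. By Claim 5.2 and submodularity, at most $(k+1)|Y_q|$ of these values reach $\tau_q$. Since $\tau_{q-1}-\tau_q=\delta\tau_q$,
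$$\sum_{e\in O}y_e\le n\tau_Q+(k+1)\sum_{q=1}^Q\delta\tau_q|Y_q|.$$

An element added in round $q$ raises $F$ by at least $\tau_q$, and contributes at most $\tau_{q-1}=(1+\delta)\tau_q$ to $\sum_{q'}\delta\tau_{q'}|Z_{q'}|$. Hence this last sum is at most $(1+\delta)F(Z)$. Together with (1), this gives
$$\sum_{e\in O}y_e\le(k+1)M,\qquad\text{where }M=(1+\delta)F(Z)+2\delta R.$$

In the additive case, this says $F(O)\le\alpha M$. Otherwise, (1) and submodularity give $F(Y)\le F(Z)+Q\Delta\le M$, and again $F(O)\le F(Y)+\rho\sum_ey_e\le\alpha M$. Since $\alpha R\le F(O)$,
$$F(Z)\ge\frac{1-2\delta}{1+\delta}\cdot\frac{F(O)}\alpha\ge(1-3\delta)\frac{F(O)}\alpha.$$
This proves Theorem 5.1. ∎

**Applications.** Below, $n$ is the number of items, jobs or clients, and $O$ is an optimal solution. In each problem $\mathit{OPT}\in[r,nr]$, where $r$ is the reward of some single item or single assignment. So polynomially many values of $R$ suffice. The relation $Z\preceq O$ ensures that the norm budget is met, and we return the best feasible solution listed. Taking $\delta=\Theta(\varepsilon)$ gives the remaining entries of Table 1.

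- **Independent sets and submodular knapsack.** Here $f$ is applied to the sizes of the chosen elements, and scanning $E$ is a $1$-oracle. Additive rewards on a $k$-set system give $\alpha=k+1$. Matchings and $b$-matchings are $2$-set systems, so they give $\alpha=3$. Submodular rewards with $\mathcal S=2^E$ give $\alpha=2$.

- **Facility location and unrelated machines.** Assigning client $j$ to facility $i$ adds $p_{ij}$ to the load of $i$ and earns $r_{ij}$. At most a prescribed number of facilities may be used, and $f$ is applied to their loads. MaxGAP on unrelated machines is the case where all may be used.

  Take as elements the pairs $(i,T)$ of a facility and a client set, with size $\sum_{j\in T}p_{ij}$. A set of pairs is independent if its facilities are distinct and within the prescribed number. This is a matroid, so $(*)$ holds with $k=1$. Let $F(Z)$ be the reward obtained by sending each client to the best facility whose pair contains it. This function is monotone and submodular, and each load is at most the size of the corresponding pair.

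  The gain $F((i,T)\mid Z)$ is a sum of nonnegative gains of the clients in $T$. Cap each of these at $\tau$ and round it down to a multiple of $\delta\tau/n$. The knapsack dynamic program, run for each available facility, finds a smallest pair of rounded gain at least $\tau$. Every available pair of true gain at least $(1+\delta)\tau$ qualifies. So $\rho=1+\delta$ and $\alpha=3+2\delta$.

- **Submodular rewards on related machines.** Take as elements the nonempty job sets $T$, with size $p(T)$. Let $\mathcal S=2^E$, and let $F(Z)$ be the reward of the union of the sets in $Z$. After repeated jobs are removed, Lemma 2.1 schedules any $Z\preceq O$ feasibly.

  Sviridenko [14] gives a deterministic polynomial-time $\frac e{e-1}$-approximation for maximizing a monotone submodular function under one knapsack constraint. Scale the sizes to integers, and apply this algorithm to the marginal reward. If it gains less than $\tau$ with budget $\sum_jp_j$, the oracle fails. Otherwise binary search finds an integer $t$ such that it gains at least $\tau$ with budget $t$ but not with budget $t-1$, and we return the set found for $t$. Every set of gain at least $\frac e{e-1}\tau$ has size at least $t$. So $\rho=\frac e{e-1}$ and $\alpha=\frac{2e-1}{e-1}<2.582$.
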